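\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HNN}{\mathsf{HNN}}
\newcommand{\kNN}{\mathsf{kNN}}
\newcommand{\kHNN}{\mathsf{kHNN}}
\newcommand{\IP}{\mathsf{IP}}
\newcommand{\XOR}{\mathsf{XOR}}
\newcommand{\MAJ}{\mathsf{MAJ}}
\newcommand{\SYM}{\mathsf{SYM}}
\newcommand{\THR}{\mathsf{THR}}
\newcommand{\AND}{\mathsf{AND}}
\newcommand{\AC}{\mathsf{AC}}
\DeclareMathOperator{\sgn}{sgn}

\title{Exponential Lower Bounds for $k$-Nearest Neighbors with Arbitrary $k$}
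\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-nearest neighbors representation of a Boolean function is a set of labeled vectors (anchors) such that the value on each input is the majority label of the $k$ closest anchors. Hajnal, Liu and Tur\'an asked for strong lower bounds on the number of anchors. DiCicco, Podolskii and Reichman gave exponential bounds for $k\le n^{1-\epsilon}$, and showed that the case of unrestricted $k$ contains open problems in circuit complexity.

We prove exponential lower bounds that hold for every $k$. For Boolean anchors, in the original model without distance ties, an explicit cubic polynomial in $n$ variables requires $\Omega(2^{n/2}/\sqrt n)$ anchors. This is optimal up to a factor of two in the exponent. If ties are permitted, inner product still requires $2^{n^{\Omega(1)}}$ Boolean anchors.

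For real anchors we show that the complexity of inner product is governed by a condition number $\kappa$: the diameter of the anchor set divided by the gap between the $k$-th and $(k+1)$-st smallest squared distances. For every $k$, at least $2^{\Omega((n/\kappa)^{2/3})}/n$ anchors are needed. The threshold is sharp, since $O(n)$ anchors suffice with $\kappa=O(n)$. We also obtain an exponential bound for real anchors whenever the vote is won by a constant fraction. The case of real anchors with no restriction on either the gap or the vote remains open.
\end{abstract}

\section{Introduction}

A classifier can only learn what it can represent. For the $k$-nearest neighbors rule, the size of a representation is the number of stored examples, and it is natural to ask whether some simple function needs exponentially many of them, however well the examples and the parameter $k$ are chosen.

Hajnal, Liu and Tur\'an~\cite{HLT} formalized this question on the Boolean hypercube. The stored examples, called \emph{anchors}, are either points of the cube (\emph{Boolean} anchors) or arbitrary points of $\RR^n$ (\emph{real} anchors). For $k=1$ exponential lower bounds are known in both cases. For arbitrary $k$ they proved a linear bound and left stronger bounds open.

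DiCicco, Podolskii and Reichman~\cite{DPR} explained the difficulty. They proved a bound of $2^{\Omega(n/k)}$, which says nothing once $k\ge n$. They also showed that for large $k$ the rule simulates circuit classes such as $\SYM\circ\AND$ and $\SYM\circ\MAJ$. The simulations use either finely spaced real anchors or duplicated and constant input variables. Our approach is to show that, without these resources, the distance to the $k$-th nearest anchor can take only a few essentially different values. The rule then reduces to a computation that classical spectral methods can handle.

\paragraph{Our results}

We begin with Boolean anchors. In the model of~\cite{HLT}, where the $k$ nearest anchors are always uniquely determined, we give an explicit function of $n+2$ variables that requires $2^{n/2}/(6\sqrt{n+1})$ anchors for every $k$ (Theorem~\ref{th:boolean}). To our knowledge, no superpolynomial bound for an explicit function and unrestricted $k$ was known. The proof rests on the observation that the $k$-th smallest distance cannot change along an edge of the cube on which the function changes. Large $k$ does give Boolean anchors real power: parity on an odd number of bits needs $2^n$ of them for $k=1$, but only $O(n^2)$ for a suitable $k$ (Theorem~\ref{th:parity}).

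Next we consider real anchors. We associate with each representation a condition number $\kappa$, and prove that inner product requires $2^{\Omega((n/\kappa)^{2/3})}/n$ anchors for every $k$ (Theorem~\ref{th:real}). Conversely, $O(n)\cdot 2^{O((n/\kappa)^2)}$ anchors suffice for $\kappa\ge120\sqrt n$ (Theorem~\ref{th:upper}). Thus the complexity is exponential for $\kappa\le n^{1-\epsilon}$ and linear for $\kappa\ge120n$. The lower bound covers all anchors of low precision. In particular it gives $2^{\Omega(n^{1/3})}$ for Boolean anchors under the definition of~\cite{DPR}, which permits ties. We obtain similar bounds for a function in $\AC^0$, and for the convention that all tied anchors vote.

Finally, we show that inner product requires $2^{\Omega(\gamma n^{1/4})}/n$ real anchors, for every $k$ and $\kappa$, if the vote is always won by $\gamma k$ (Theorem~\ref{th:margin}). This is the only result that relies on a recent preprint~\cite{CQW}.

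We do not prove a superpolynomial bound for real anchors without any restriction, and we obtain no new lower bound for $\SYM\circ\MAJ$. Our results show that a polynomial-size tie-free representation of inner product must have both a small distance gap and a narrow vote.

\paragraph{Related work}

The linear lower bound of~\cite{HLT} for arbitrary $k$ comes from linear decision trees. The bound $2^{\Omega(n/k)}$ of~\cite{DPR} comes from a simulation by the min-plus polynomial threshold functions of Hansen and Podolskii~\cite{HP}, with one term for each set of $k$ anchors. Our simulation in Section~\ref{sec:real} instead has one term for each possible value of the $k$-th distance, which is why $k$ disappears from the bound.

Walking along edges of the cube is the usual way to argue about Boolean anchors when $k=1$. Examples are the bound for parity in~\cite{HLT} and the bound by connected components in~\cite{DPR}. Lemma~\ref{lem:radius} is in the same spirit. The precision of anchors was studied for $k=1$ by Kilic, Sima and Bruck~\cite{KSB}. Anthony~\cite{Ant} studies nearest neighbor and $k$-nearest neighbors representations by counting and covering arguments.

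The tools that finish our proofs are standard. We use the correlation method of Hajnal, Maass, Pudl\'ak, Szegedy and Tur\'an~\cite{HMPST}, the Golay--Rudin--Shapiro sequence~\cite{Rudin}, and Forster's bound on sign-rank~\cite{Forster}. Combining several tests by rational functions and then clearing denominators is due to Beigel, Reingold and Spielman~\cite{BRS}, building on Newman~\cite{Newman}. The construction in Theorem~\ref{th:upper} is a block version of the representation of inner product in~\cite{DPR}.

Rigidity of the Walsh--Hadamard matrix was recently proved by Cao, Qi and Wang~\cite{CQW}, using results of OpenAI on the asymptotic spectrum of tensors. Tomar~\cite{Tomar} uses the same results to bound modular and linear combinations of threshold gates. He also surveys the bounds for $\SYM\circ\THR$, which for functions in $\mathsf P$ are only polynomial.

\paragraph{Organization}

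Section~\ref{sec:prelim} contains definitions. Section~\ref{sec:boolean} reduces Boolean anchors to depth-two majority circuits. Section~\ref{sec:real} proves the lower and upper bounds in terms of the condition number, and Section~\ref{sec:margin} treats votes with a margin. The proofs of four secondary results appear in Appendix~\ref{sec:proofs}.

\section{Preliminaries}
\label{sec:prelim}

We write $\Delta(\vec x,\vec y)=\|\vec x-\vec y\|_2^2$ and call this the distance. On the cube it is the Hamming distance. The Hamming weight of $\vec x$ is $|\vec x|$, and $\ind[P]$ is the indicator of $P$. Logarithms are to base two.

\subsection{Representations}

\begin{definition}
\label{def:kNN}
Let $\vec a_1,\dots,\vec a_m\in\RR^n$ be distinct anchors with labels $\ell_1,\dots,\ell_m\in\{1,-1\}$, and let $1\le k\le m$. The \emph{radius} $r(\vec x)$ is the $k$-th smallest of the distances $\Delta(\vec x,\vec a_i)$. Put
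\[
A(\vec x)=\{i:\Delta(\vec x,\vec a_i)\le r(\vec x)\}.
\]
These data form a \emph{$\kNN$ representation} of $f:\{0,1\}^n\to\{0,1\}$ if
\[
f(\vec x)=1\iff |A(\vec x)|=k\ \text{ and }\sum_{i\in A(\vec x)}\ell_i\ge0 .
\]
It is a \emph{$\kHNN$ representation} if the anchors are Boolean. It is \emph{tie-free} if $|A(\vec x)|=k$ for every $\vec x$.
\end{definition}

This is the definition of~\cite{DPR}. The model of~\cite{HLT} is the tie-free case. A nonconstant function forces $k<m$. We also write $\kNN$ and $\kHNN$ for the classes of functions that have such representations with polynomially many anchors and any $k$, and $\HNN$ for the Boolean class with $k=1$.

\begin{definition}
Consider a representation of a nonconstant function $f$. Its \emph{diameter} is $D=\max_{i,j}\|\vec a_i-\vec a_j\|_2$. Its \emph{gap} $g>0$ is the minimum, over $\vec x\in f^{-1}(1)$, of the $(k+1)$-st smallest distance minus the $k$-th. Its \emph{condition number} is $\kappa=\max\{1,D/g\}$.

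A tie-free representation has \emph{vote margin} $\gamma$ if $|\sum_{i\in A(\vec x)}\ell_i|\ge\gamma k$ for every $\vec x$.
\end{definition}

\subsection{Boolean functions and sign-rank}

We use $\XOR(\vec x)=|\vec x|\bmod 2$, and $\IP(\vec x,\vec y)=\langle\vec x,\vec y\rangle\bmod 2$ for $\vec x,\vec y\in\{0,1\}^n$. The matrix $H=((-1)^{\IP(\vec x,\vec y)})$ has spectral norm $2^{n/2}$.

The \emph{sign-rank} of $f$ on $X\times Y$ is the least rank of a real matrix indexed by $X\times Y$ that is positive where $f=1$ and negative where $f=0$. Forster~\cite{Forster} proved that it is at least $\sqrt{|X||Y|}$ divided by the spectral norm of the corresponding $\pm1$ matrix. Passing to a submatrix does not increase the spectral norm, so we have the following.

\begin{fact}
\label{fact:forster}
If $X,Y\subseteq\{0,1\}^n$ each have at least $2^{n-1}$ elements, then $\IP$ has sign-rank at least $2^{n/2-1}$ on $X\times Y$.
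\end{fact}

Products of matrices are always taken entrywise. A product of rank-one matrices has rank at most one, so expanding into monomials gives the next fact.

\begin{fact}
\label{fact:rank}
A polynomial of degree at most $d$ in matrices that lie in the span of $s$ fixed rank-one matrices has rank at most $(s+1)^d$.
\end{fact}

\section{Boolean anchors vs.\ majority circuits}
\label{sec:boolean}

If the radius were the same on every input, the $k$-nearest neighbors rule would be a majority vote of Hamming balls. In this section we show that a function can force its radius to take at most two values on a subcube.

\begin{lemma}
\label{lem:radius}
In a tie-free $\kHNN$ representation of $f$, if $\Delta(\vec x,\vec x')=1$ and $f(\vec x)\ne f(\vec x')$, then $r(\vec x)=r(\vec x')$.
\end{lemma}

\begin{proof}
The sets $A(\vec x)$ and $A(\vec x')$ have size $k$ and give different votes. Hence there is some $i\in A(\vec x)\setminus A(\vec x')$. All distances are integers, and each changes by one between $\vec x$ and $\vec x'$. Therefore
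\[
r(\vec x')\le\Delta(\vec x',\vec a_i)-1\le\Delta(\vec x,\vec a_i)\le r(\vec x).
\]
The reverse inequality follows by symmetry.
\end{proof}

\begin{definition}
For $h:\{0,1\}^n\to\{0,1\}$, define a function of $n+2$ variables by
\[
F_h(\vec z,c_1,c_2)=
\begin{cases}
h(\vec z)&\text{if }c_1=c_2,\\
\XOR(\vec z)\oplus c_2&\text{otherwise.}
\end{cases}
\]
A \emph{ball} is a function $\ind[\Delta(\vec z,\vec a)\le\rho]$ with $\vec a\in\{0,1\}^n$ and $\rho\in\mathbb Z$. It is a threshold gate with weights $\pm1$.
\end{definition}

\begin{theorem}
\label{th:structure}
Suppose $F_h$ has a tie-free $\kHNN$ representation with $m$ anchors, for some $k$. Then there are balls $B_1,\dots,B_m$, signs $\epsilon_i\in\{1,-1\}$ and an odd integer $\theta$ with $|\theta|<2m$ such that
\[
T(\vec z)=\theta+2\sum_{i=1}^m\epsilon_iB_i(\vec z)
\]
is positive exactly on $h^{-1}(1)$, exactly on $(h\oplus\XOR)^{-1}(1)$, or exactly on $(h\oplus\XOR)^{-1}(0)$.
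\end{theorem}

\begin{proof}
On the face $(c_1,c_2)=(1,0)$ the function changes along every edge. By Lemma~\ref{lem:radius}, the radius has a constant value $r_1$ on this face. Likewise it has a constant value $r_2$ on the face $(0,1)$.

The point $(\vec z,0,0)$ is adjacent to $(\vec z,1,0)$ and $(\vec z,0,1)$, and $F_h$ changes along exactly one of these two edges. Applying Lemma~\ref{lem:radius} to that edge gives
\[
r(\vec z,0,0)=
\begin{cases}
r_1&\text{if }h(\vec z)\ne\XOR(\vec z),\\
r_2&\text{if }h(\vec z)=\XOR(\vec z).
\end{cases}
\]
Let $\rho=\min\{r_1,r_2\}$ and $B_i(\vec z)=\ind[\Delta((\vec z,0,0),\vec a_i)\le\rho]$. Each $B_i$ is a ball, because the last two coordinates contribute a constant to the distance.

If $r_1=r_2$, then $B_i(\vec z)=1$ exactly for $i\in A(\vec z,0,0)$. So $T=1+2\sum_i\ell_iB_i$ is positive exactly when $h=1$.

If $r_1\ne r_2$, then $\sum_iB_i(\vec z)$ equals $k$ where the radius is $\rho$, and is less than $k$ where the radius is larger. So the sign of $T=1-2k+2\sum_iB_i$ tells us whether $h(\vec z)=\XOR(\vec z)$.
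\end{proof}

It remains to choose $h$ so that neither $h$ nor $h\oplus\XOR$ correlates with a ball.

\begin{theorem}
\label{th:boolean}
Let $h(\vec z)=z_1z_2+z_2z_3+\dots+z_{n-1}z_n\bmod2$. For every $k$, a tie-free $\kHNN$ representation of $F_h$ has at least
\[
\frac{2^{n/2}}{6\sqrt{n+1}}
\]
anchors.
\end{theorem}

\begin{proof}
We first recall the Golay--Rudin--Shapiro estimate: for complex numbers $\zeta_1,\dots,\zeta_n$ of modulus one,
\begin{equation}
\label{eq:golay}
\Big|\sum_{\vec z}(-1)^{h(\vec z)}\prod_{i}\zeta_i^{z_i}\Big|\le 2^{(n+1)/2}.
\end{equation}
Indeed, put $\vec u_1=(1,\zeta_1)^{\mathsf T}$ and
$\vec u_{i+1}=\left(\begin{smallmatrix}1&1\\ \zeta_{i+1}&-\zeta_{i+1}\end{smallmatrix}\right)\vec u_i$.
The sum in \eqref{eq:golay} is the sum of the two entries of $\vec u_n$. Each matrix is $\sqrt2$ times a unitary, so $\|\vec u_n\|_2=2^{n/2}$, and \eqref{eq:golay} follows.

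Now let $B(\vec z)=\phi(\Delta(\vec z,\vec a))$ be a ball, where $\phi:\{0,\dots,n\}\to\{0,1\}$. The constant $1$ is also a ball. Write $\phi(t)=\sum_{j=0}^n\widehat\phi_j\omega^{jt}$, with $\omega$ a primitive $(n+1)$-st root of unity. By Parseval and Cauchy--Schwarz, $\sum_j|\widehat\phi_j|\le\sqrt{n+1}$. Up to a constant of modulus one, both $\omega^{j\Delta(\vec z,\vec a)}$ and $(-1)^{|\vec z|}\omega^{j\Delta(\vec z,\vec a)}$ have the form $\prod_i\zeta_i^{z_i}$. Hence, for both $h'=h$ and $h'=h\oplus\XOR$,
\[
\Big|\sum_{\vec z}(-1)^{h'(\vec z)}B(\vec z)\Big|\le\sqrt{2(n+1)}\,2^{n/2}.
\]

Take $T$ from Theorem~\ref{th:structure}. Its values are odd integers, and for one of the two choices of $h'$ the product $(-1)^{h'}T$ has constant sign. The absolute values of the coefficients of $T$ sum to at most $4m$. Therefore
\[
2^n\le\Big|\sum_{\vec z}(-1)^{h'(\vec z)}T(\vec z)\Big|\le4m\sqrt{2(n+1)}\,2^{n/2}.\qedhere
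\]
\end{proof}

\begin{remark}
Every function of $n+2$ variables is represented by $2^{n+2}$ Boolean anchors with $k=1$, so the exponent is optimal up to a factor of two. Over $\FF_2$, the function $F_h$ is a cubic polynomial with $O(n)$ monomials. It therefore lies in $\SYM\circ\AND$, and has a small representation with real anchors by~\cite{DPR}.
\end{remark}

One might suspect that the bound holds because large $k$ is useless for Boolean anchors. This is not the case. Parity requires $2^n$ Boolean anchors when $k=1$~\cite{HLT}, while we prove the following in Appendix~\ref{sec:proofs}.

\begin{theorem}
\label{th:parity}
For all sufficiently large odd $n$, $\XOR$ has a tie-free $\kHNN$ representation with $8n^2$ anchors and $k=4n^2$.
\end{theorem}

\section{Real anchors vs.\ sign-rank}
\label{sec:real}

For real anchors, or in the presence of ties, Lemma~\ref{lem:radius} is no longer available. Instead we pass to a large rectangle on which all distances stay close to their means. There the radius has few possible values when measured in units of the gap.

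\subsection{A lower bound for arbitrary $k$}

Consider a representation of a nonconstant function $f(\vec x,\vec y)$, where $\vec x,\vec y\in\{0,1\}^n$. Subtracting the distance to the first anchor does not affect the order of the distances, and leaves affine forms
\begin{equation}
\label{eq:forms}
L_i(\vec x,\vec y)=\Delta((\vec x,\vec y),\vec a_i)-\Delta((\vec x,\vec y),\vec a_1)=c_i+\alpha_i(\vec x)+\beta_i(\vec y).
\end{equation}
We choose $c_i$ so that $\alpha_i$ and $\beta_i$ have mean zero on the cube. The coefficient vector of $L_i$ is $2(\vec a_1-\vec a_i)$, which has norm at most $2D$.

\begin{lemma}
\label{lem:levels}
Suppose that $|\alpha_i|\le t$ on $X$ and $|\beta_i|\le t$ on $Y$ for all $i$. Let $T=\lceil5t/g\rceil$. Then, whatever the value of $k$, the sign-rank of $f$ on $X\times Y$ is at most
\[
\big(1+m(2T+1)^2\big)^{8T+2}.
\]
\end{lemma}

\begin{proof}
We first round the forms. Put $\eta=g/5$ and
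\[
C_i=\lfloor c_i/\eta\rfloor,\qquad
P_i(\vec x)=\lfloor\alpha_i(\vec x)/\eta\rfloor,\qquad
P'_i(\vec y)=\lfloor\beta_i(\vec y)/\eta\rfloor,\qquad
M_i=C_i+P_i+P'_i .
\]
On $X\times Y$ we have $|P_i|,|P'_i|\le T$ and $0\le L_i/\eta-M_i<3$. Let $J$ be the set of the $4T+1$ integers within $2T$ of the $k$-th smallest $C_i$. Since $|M_i-C_i|\le2T$ for all $i$, the $k$-th smallest $M_i$ always lies in $J$.

For each integer $j$ define the matrices
\[
N_j=\sum_i\ind[M_i\le j],\qquad
V_j=\sum_i\ell_i\,\ind[M_i\le j],\qquad
Q_j=(N_j-k)^2+(N_{j+2}-k)^2 .
\]
Call $j$ \emph{good} for an input if $Q_j=0$ there. We claim two properties.
\begin{enumerate}
\item If $j$ is good, then $f=1$ if and only if $V_j\ge0$.
\item If $f=1$, then some $j\in J$ is good.
\end{enumerate}
For the first, exactly $k$ indices have $M_i\le j$, and all others have $M_i\ge j+3$. The former satisfy $L_i/\eta<j+3$ and the latter $L_i/\eta\ge j+3$. So the former are the $k$ nearest anchors, there is no tie, and $V_j$ is their vote.

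For the second, $f=1$ implies that the $k$ nearest anchors are separated from the rest by at least $g$. If $i$ is among them and $i'$ is not, then $M_{i'}-M_i>g/\eta-3=2$. Hence the $k$-th smallest $M_i$ is good.

Now let $K=4|J|(2m+1)$ and
\[
G=-\frac12+\sum_{j\in J}\frac{2V_j+1}{1+KQ_j}.
\]
The indices that are not good contribute at most $1/4$ in absolute value altogether. By the first property, each good index contributes at least $1$ if $f=1$, and at most $-1$ if $f=0$. Together with the second property, this shows that $G>0$ when $f=1$ and $G<0$ when $f=0$.

Multiplying $G$ by $\prod_{j\in J}(1+KQ_j)>0$ preserves its signs. The result is a polynomial of degree at most $2|J|=8T+2$ in the matrices $N_j$ and $V_j$. These lie in the span of the $m(2T+1)^2$ matrices $\ind[P_i(\vec x)=u]\cdot\ind[P'_i(\vec y)=v]$ with $|u|,|v|\le T$, each of rank at most one. Fact~\ref{fact:rank} completes the proof.
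\end{proof}

\begin{theorem}
\label{th:real}
There is an absolute constant $c>0$ such that, for every $k$, a $\kNN$ representation of $\IP$ with $m$ real anchors and condition number $\kappa$ satisfies
\[
\kappa\,\log^{3/2}(mn)\ge cn .
\]
In particular, $m\ge2^{\Omega((n/\kappa)^{2/3})}/n$.
\end{theorem}

\begin{proof}
Let $t=D\sqrt{2\ln(4m)}$. For uniform $\vec x$, Hoeffding's inequality gives
\[
\Pr[|\alpha_i(\vec x)|>t]\le2e^{-t^2/(2D^2)}=\frac1{2m}.
\]
So the set $X$ on which $|\alpha_i|\le t$ for all $i$ contains at least half of the cube. The same holds for the corresponding set $Y$. By Lemma~\ref{lem:levels} and Fact~\ref{fact:forster},
\[
(8T+2)\log\big(1+m(2T+1)^2\big)\ge n/2-1,\qquad\text{where }T=O(\kappa\sqrt{\log m}).
\]
If $T\le n$, the logarithm is $O(\log(mn))$, so $T\log(mn)=\Omega(n)$. If $T>n$, the same conclusion is immediate. Substituting the bound on $T$ proves the theorem.
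\end{proof}

Anchors of low precision are automatically well conditioned.

\begin{corollary}
\label{cor:grid}
Let $q\ge1$ be an integer and let $B\ge1$. If all coordinates of all anchors are multiples of $1/q$ in $[-B,B]$, then for every $k$ a $\kNN$ representation of $\IP$ has at least
\[
2^{\Omega((\sqrt n/(Bq^2))^{2/3})}/n
\]
anchors. In particular, every $\kHNN$ representation of $\IP$ has $2^{\Omega(n^{1/3})}$ anchors.
\end{corollary}

\begin{proof}
All distances are multiples of $1/q^2$, so $g\ge1/q^2$. Also $D\le2B\sqrt{2n}$. Apply Theorem~\ref{th:real}.
\end{proof}

The next two results, proved in Appendix~\ref{sec:proofs}, show that the phenomenon is not special to $\IP$ or to the treatment of ties in Definition~\ref{def:kNN}.

\begin{theorem}
\label{th:ac0}
For every $\epsilon>0$ there is a function in $\AC^0$ that requires $2^{\Omega(n^{1/3-\epsilon})}$ anchors in any $\kHNN$ representation, for every $k$.
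\end{theorem}

\begin{theorem}
\label{th:inclusive}
Suppose that all tied anchors vote, so that the output is $1$ if and only if $\sum_{i\in A(\vec x)}\ell_i\ge0$. Then, for every $k$, computing $\IP$ requires $2^{\Omega(n^{1/5}/\log^{2/5}n)}$ Boolean anchors.
\end{theorem}

\subsection{The threshold $\kappa=n$ is sharp}

\begin{theorem}
\label{th:upper}
For every integer $1\le b\le n$, $\IP$ has a tie-free $\kNN$ representation with at most $4n\cdot4^b$ anchors and condition number at most $120\,n/\sqrt b$.
\end{theorem}

\begin{proof}
Encode the input as $\vec s=2(\vec x,\vec y)-\vec 1\in\{1,-1\}^{2n}$, and write each anchor as $\frac12\vec1+\vec q$. Its distance from the input is $n/2$ plus the \emph{score} $\|\vec q\|_2^2-\langle\vec q,\vec s\rangle$. Split the $n$ pairs $(x_i,y_i)$ into $p=\lceil n/b\rceil$ blocks of at most $b$ pairs, and let $k=2p+1$. We use two kinds of anchors.

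\emph{Block anchors.} Consider a block of $b'$ pairs, and a pattern $\sigma\in\{1,-1\}^{2b'}$ that encodes an odd inner product on it. For $\theta\in\{1/4,1/5\}$ let $\lambda=1-\theta/b'$, and take $\vec q$ equal to $\lambda\sigma$ on the block and zero elsewhere. Give these two anchors opposite labels. If $\vec s$ differs from $\sigma$ in $e$ positions of the block, the score is $2\lambda(e-\theta)$. This is less than $-1/4$ when $e=0$, and positive otherwise.

\emph{Counting anchors.} For $j=1,\dots,k$ let $\mu_j=(k+1-j)/(4k)$, and take the two vectors $\vec q=\pm\mu_j\vec e_1$. On every input one of them has positive score, and the other has score $\psi_j=\mu_j^2-\mu_j$. The derivative of $\mu^2-\mu$ is at most $-1/2$ on $[0,1/4]$. Hence
\[
-3/16=\psi_1<\psi_2<\dots<\psi_k<0,
\]
and each of these steps, including the last step to $0$, is at least $1/(8k)$. Give both anchors of index $j$ the label $\ell'_j$, where $\ell'_1=(-1)^{p+1}$ and $\ell'_{2i}=\ell'_{2i+1}=(-1)^i\ell'_1$. By induction, $\ell'_1+\dots+\ell'_{2i+1}=(-1)^i\ell'_1$.

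Suppose that $w$ blocks of the input have odd inner product. The $k$ nearest anchors are then $2w$ block anchors, whose labels cancel, and the counting anchors with scores $\psi_1,\dots,\psi_{2(p-w)+1}$. The vote is $(-1)^{p-w}\ell'_1=(-1)^{w+1}$, which is positive exactly when $\IP=1$.

There are no ties, the gap is at least $1/(8k)$, and the diameter is at most $2\sqrt{2b}$. Since $k\le5n/b$, we get $\kappa\le16k\sqrt{2b}\le120n/\sqrt b$. The number of anchors is at most $2p\,4^b+2k\le4n\cdot4^b$.
\end{proof}

We can now compare the classes. Recall from~\cite{DPR} that $\overline{\kHNN}$ is the closure of $\kHNN$ under identifying variables and fixing them to constants.

\begin{corollary}
$\HNN\subsetneq\kHNN\subsetneq\kNN$, and $\kHNN\subsetneq\overline{\kHNN}$.
\end{corollary}

\begin{proof}
Parity gives the first separation, by Theorem~\ref{th:parity}. By Corollary~\ref{cor:grid}, $\IP\notin\kHNN$. On the other hand, $\IP\in\kNN$ by Theorem~\ref{th:upper}, and $\IP\in\SYM\circ\MAJ\subseteq\overline{\kHNN}$ by~\cite{DPR}.
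\end{proof}

The last separation is the reason that our bounds for Boolean anchors do not yield bounds for $\SYM\circ\MAJ$.

\section{Real anchors with a vote margin}
\label{sec:margin}

The representation in Theorem~\ref{th:upper} is always decided by a single vote. We show that small representations must have narrow votes, whatever their condition number. We use the following recent theorem.

\begin{theorem}[{\cite[Theorem 1.1]{CQW}}]
\label{th:rigid}
Let $n\ge100$. Over any field of characteristic other than two, a matrix of rank at most $2^{\sqrt n}$ differs from $H$ in more than a $1/512$ fraction of the entries.
\end{theorem}

\begin{theorem}
\label{th:margin}
For every $k$, a tie-free $\kNN$ representation of $\IP$ with vote margin $\gamma>0$ has at least $2^{\Omega(\gamma n^{1/4})}/n$ anchors.
\end{theorem}

The proof is in Appendix~\ref{sec:proofs}. Sampling the anchors reduces $k$ to $O(1/\gamma^2)$ while preserving the output on most inputs. The resulting rule is close to a matrix of low rank over $\FF_3$, by the probabilistic polynomials of Razborov and Smolensky~\cite{Raz,Smo} and the hashing of threshold gates used by Alman and Williams~\cite{AW}.

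\section{Conclusion}

We have shown that the $k$-nearest neighbors rule needs exponentially many anchors for explicit functions, for every $k$, if the anchors are Boolean, or well conditioned, or vote with a margin. The main remaining problem is to remove these restrictions for real anchors. Inner product cannot serve as the hard function once $\kappa$ is linear in $n$, and by~\cite{DPR} the general problem includes lower bounds for $\SYM\circ\AND$.

Two more modest questions concern the exponents. For $120\sqrt n\le\kappa\le n^{1-\epsilon}$, the logarithm of the complexity of $\IP$ lies between $\Omega((n/\kappa)^{2/3})$ and $O((n/\kappa)^2)$. Which is closer to the truth? And does a bound of $2^{\Omega(n)}$ hold for Boolean anchors when ties are permitted?

\appendix

\section{Omitted proofs}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{th:parity}}

\begin{proof}
Write $n=2\rho+1$. Choose $k=4n^2$ independent uniform points of the cube, and use them and their complements as anchors. With probability $1-o(1)$ these $2k$ points are distinct. Give the anchor $\vec a$ the label $(-1)^{|\vec a|+\rho+1}$.

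Fix an input $\vec x$. Exactly one member of each complementary pair is within distance $\rho$ of $\vec x$. These members are the $k$ nearest anchors, and there is no tie. Each is uniform on the ball of radius $\rho$ around $\vec x$, so its expected label is
\[
(-1)^{|\vec x|+\rho+1}\,2^{-(n-1)}\sum_{j\le\rho}(-1)^j\binom nj
=(-1)^{|\vec x|+1}\,4^{-\rho}\binom{2\rho}{\rho}.
\]
This is positive exactly when $|\vec x|$ is odd, and its absolute value is at least $1/\sqrt{2n}$. By Hoeffding's inequality, the vote fails to have this sign with probability at most $e^{-k/(4n)}=e^{-n}$. A union bound over the $2^n$ inputs completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th:ac0}}

\begin{proof}
Sherstov and Wu~\cite{SW} construct, for every $\epsilon>0$, a function $f(\vec x,\vec y)$ in $\AC^0$ with $\vec x,\vec y\in\{0,1\}^n$ and sign-rank $2^{\Omega(n^{1-\epsilon})}$. Define
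\[
f'((\vec x',\vec x''),(\vec y',\vec y''))=f(\vec x'\oplus\vec x'',\vec y'\oplus\vec y''),
\]
which is also in $\AC^0$. Consider a $\kHNN$ representation of $f'$ with $m$ anchors, and its forms \eqref{eq:forms}. Here $D\le2\sqrt n$ and $g\ge1$.

Fix $\vec x$, choose $\vec x'$ uniformly, and put $\vec x''=\vec x\oplus\vec x'$. Since $x''_j-\frac12=\pm(x'_j-\frac12)$, each $\alpha_i(\vec x',\vec x'')$ is a mean-zero affine form in $\vec x'$ whose coefficient vector has squared norm at most $8D^2$. Let $t=2D\sqrt{\ln(4m)}$. By Hoeffding's inequality and a union bound, some choice of $\vec x'$ has $|\alpha_i|\le t$ for all $i$.

Let $X$ contain one such encoding of each $\vec x$, and define $Y$ in the same way. On $X\times Y$ the function $f'$ is a copy of $f$. Applying Lemma~\ref{lem:levels} as in the proof of Theorem~\ref{th:real} gives $\sqrt n\,\log^{3/2}(mn)=\Omega(n^{1-\epsilon})$, and the bound follows.
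\end{proof}

\subsection{Proof of Theorem~\ref{th:inclusive}}

\begin{proof}
Write the anchors as $\vec a_i=(\vec a'_i,\vec a''_i)$, and let $t=\sqrt{(n/2)\ln(4m)}$. By Hoeffding's inequality, at least half of all $\vec x$ satisfy $|\Delta(\vec x,\vec a'_i)-n/2|\le t$ for every $i$. Let $X$ be the set of these $\vec x$, and define $Y$ similarly. On $X\times Y$ all distances lie in an interval $J$ of $R$ integers, where $R\le\min\{4t+1,2n+1\}$.

Let $N_j$ be the number of anchors within distance $j$ of the input, and $V_j$ the sum of their labels. Put $u_j=2(N_j-k)+1$ and $v_j=2V_j+1$. These are odd integers of absolute value at most $M=2m+1$, and $u_j>0$ exactly when $j$ is at least the radius $r$. Hence
\begin{equation}
\label{eq:select}
\sum_{j\in J}(\sgn u_j-\sgn u_{j-1})\sgn v_j=2\sgn v_r ,
\end{equation}
which is positive exactly when the output is $1$.

Following~\cite{Newman,BRS}, let
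\[
\Phi(z)=\prod_{i=0}^{\lceil\log M\rceil}(z+2^i)^{2q},\qquad
S(z)=\frac{\Phi(z)-\Phi(-z)}{\Phi(z)+\Phi(-z)} .
\]
For $1\le z\le M$, some $2^i$ in the product lies in $[z,2z]$, so $0\le\Phi(-z)/\Phi(z)\le9^{-q}$. Since $S$ is odd, we have $|S(z)|\le1$ and $|S(z)-\sgn z|\le2\cdot9^{-q}$ whenever $1\le|z|\le M$. Choose $q=O(\log n)$ so that this error is at most $1/(4R)$. Replacing every $\sgn$ on the left of \eqref{eq:select} by $S$ then changes the sum by at most $1$, and so preserves its sign.

The $2R+1$ denominators are positive. Clearing them gives a polynomial of degree $O(R\log m\log n)$ in the matrices $N_j$ and $V_j$. These lie in the span of the $m(n+1)^2$ matrices $\ind[\Delta(\vec x,\vec a'_i)=d']\cdot\ind[\Delta(\vec y,\vec a''_i)=d'']$ with $0\le d',d''\le n$. Facts~\ref{fact:forster} and~\ref{fact:rank} give
\[
\sqrt{n\log m}\cdot\log m\cdot\log n\cdot\log(mn)=\Omega(n),
\]
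so $\log(mn)=\Omega(n^{1/5}/\log^{2/5}n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:margin}}

\begin{proof}
We may assume $n\ge100$. For each input, order the anchors by distance, breaking ties by index. We construct a random matrix over $\FF_3$ in three steps. On any fixed input, each step fails with probability at most $2^{-12}$.

\emph{Sampling.} Let $K=\lceil2^{17}/\gamma^2\rceil$. If $k\le K$, keep all anchors and let $k'=k$. Otherwise keep each anchor independently with probability $K/k$, and let $k'$ be the smaller of $K$ and the number of kept anchors.

In the second case, fix an input and consider the kept anchors among its original $k$ nearest. Their number has mean $K$. Their vote has a mean of the correct sign and of absolute value at least $\gamma K$. Both have variance at most $K$. By Chebyshev's inequality, both are within $\gamma K/4$ of their means, except with probability $32/(\gamma^2K)\le2^{-12}$. These anchors form an initial segment of the kept anchors, and its length then differs from $k'$ by at most $\gamma K/4$. So the first $k'$ kept anchors also vote correctly.

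\emph{Comparisons.} The statement that anchor $i$ precedes anchor $j$ has the form $\alpha(\vec x)<\beta(\vec y)$. Replacing values by their ranks, we may take $\alpha$ and $\beta$ to be integers with $n+1$ bits. Then
\[
\ind[\alpha<\beta]=\sum_{d=1}^{n+1}\ind[\text{the first $d-1$ bits agree}]\cdot\ind[\alpha_d=0]\cdot\ind[\beta_d=1].
\]
Replace each equality of prefixes by equality of their images under a random function with $W=2^{12}(n+1)m^2$ values. This gives a matrix of rank at most $(n+1)W$ that errs on a given input with probability at most $(n+1)/W$. So all of the at most $m^2$ comparisons are correct, except with probability $2^{-12}$.

\emph{Selection.} For a set $S$ of $k'$ kept anchors, let $I_S$ be the $\AND$ of the comparisons $e_1,e_2,\dots$ stating that every member of $S$ precedes every other kept anchor. Exactly one $I_S$ equals $1$. Hence the $\pm1$ output of the sampled rule is $\sum_S\epsilon_SI_S$, where the sign $\epsilon_S$ is determined by the vote of $S$. There are at most $m^K$ sets $S$. Replace each $I_S$ by
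\[
\prod_{d=1}^{\tau}\Big(1-\Big(\sum_j\xi_{dj}(1-e_j)\Big)^2\Big),
\qquad \tau=\lceil\log_3(2^{12}m^K)\rceil,
\]
with independent uniform $\xi_{dj}\in\FF_3$. This equals $1$ if all $e_j=1$, and otherwise equals $0$ except with probability $3^{-\tau}$. So all replacements are correct, except with probability $2^{-12}$.

The resulting matrix is a polynomial of degree $2\tau=O(K\log m)$ in at most $m^2$ matrices of rank at most $(n+1)W$. By Fact~\ref{fact:rank}, which holds over any field, its rank is $2^{O(K\log^2(mn))}$. By averaging, some outcome differs from $H$ on at most a $3\cdot2^{-12}<1/512$ fraction of the entries. Theorem~\ref{th:rigid} now gives $K\log^2(mn)=\Omega(\sqrt n)$, that is, $\log(mn)=\Omega(\gamma n^{1/4})$.
\end{proof}

\end{document}
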